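\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pf}{\medskip\centerline{\bf Proof:}\medskip}

\begin{document}

\title{The general solution of integrable equations of the dispersionless Hirota type and the completeness of hydrodynamic reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the three-dimensional equations $F(u_{x^ix^j})=0$ which pass the test of hydrodynamic reductions. Every non-linearisable equation of this kind, including all degenerations of the master-equation, is given by one explicit formula in terms of a binary octic. Its general analytic solution comes from a non-linear Riemann-Hilbert problem containing an arbitrary function of two variables. Our main result is that the method of hydrodynamic reductions is complete: on a fixed neighbourhood, every analytic solution is a limit of $n$-phase solutions, with an error that decays exponentially in $n$. For real hyperbolic equations the approximating waves are real. No non-integrable equation has this approximation property. We also prove the conjecture of Ferapontov, Hadjikos and Khusnutdinova that a hypersurface of the Lagrangian Grassmannian is determined by its symplectic element.
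\end{abstract}

\newpage

\section{Introduction}

This paper concerns the solutions of equations of the dispersionless Hirota type,
\begin{equation}
F(U)=0, \qquad U=(u_{x^ix^j}),\quad u=u(x^1,x^2,x^3).
\label{main}
\end{equation}
The best known examples are the dKP equation and the Boyer-Finley equation,
$$
u_{13}-\tfrac12u_{11}^2=u_{22}, \qquad u_{11}+u_{22}=e^{u_{33}}.
$$
Following \cite{FHK}, we regard (\ref{main}) as a hypersurface $M$ in the Lagrangian Grassmannian $\Lambda$ of $\C^6$, considered up to the action of $Sp(6)$. A solution is a Lagrangian submanifold $N\subset\C^6$, the graph of $du$, whose tangent planes belong to $M$. We assume throughout that the equation is non-degenerate: its symbol $g(k,k)=dF(kk^t)$ has rank three, and so defines a smooth conic of characteristic covectors $k$. Equations and solutions are holomorphic, and are considered locally. An equation is called {\it real hyperbolic} if $F$ is real and $g$ is indefinite.

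\medskip

\noindent{\bf Definition.} {\it An $n$-component hydrodynamic reduction is a map $U(R^1,\dots,R^n)$ into $M$ such that
$$
\partial_iU=c_i\,k_ik_i^t, \qquad c_i\neq0,\qquad \partial_i=\partial/\partial R^i,
$$
where the covectors $k_i(R)$ are pairwise non-proportional. A solution is $n$-phase if its Hessian is locally of the form $U(R(x))$, where each $dR^i$ is a multiple of $k_i\cdot dx$. The equation is integrable if, for each $n$, its reductions depend on $n$ arbitrary functions of one variable.}

\medskip

This is the $Sp(6)$-invariant form of the definition in \cite{FK,FHK}, which goes back to \cite{GT}. If $k_i=(1,\mu^i,\kappa^i)$, the condition on $dR^i$ is a pair of commuting systems of hydrodynamic type, $R^i_{x^2}=\mu^iR^i_{x^1}$ and $R^i_{x^3}=\kappa^iR^i_{x^1}$, to which the generalised hodograph method \cite{Tsarev} applies.

\medskip

{\bf Example.} For the linear wave equation, any sum of $n$ plane waves $\sum u_i(k_i\cdot x)$ is an $n$-phase solution. The homogeneous polynomial solutions of degree $j$ are spanned by the powers $(k_i\cdot x)^j$, for any $2j+1$ distinct points $k_i$ of the conic. Hence the Taylor polynomials of an analytic solution are multi-phase, and multi-phase solutions are dense.

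\medskip

The integrable equations themselves are well studied. They form a $21$-dimensional family with an open $Sp(6)$-orbit \cite{FHK}, and the orbits are labelled by the root type of a binary octic \cite{Smith}. The generic equation has a hypergeometric parametrisation \cite{OS}, and is the equation of the genus three hyperelliptic divisor \cite{CF}. Integrability is equivalent to the Einstein-Weyl property of the symbol \cite{FKr}. In higher dimensions it forces the Monge-Amp\`ere property \cite{FKN}.

These results do not say whether the method which defines integrability actually solves the equations. For fixed $n$, multi-phase solutions depend on functions of one variable, whereas the general solution depends on functions of two variables. Multi-phase solutions are regarded as the dispersionless counterpart of finite-gap solutions. The latter are known to be dense among periodic solutions of the KdV and KP-II equations \cite{MO,Kr89}. We know of no published proof of the corresponding statement for a non-linear equation (\ref{main}), even for dKP. Our main result (Theorems 3 and 4 of Sect.~4) settles this question for the whole class:

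\begin{itemize}
\item {\bf An equation of the dispersionless Hirota type is integrable if and only if each of its analytic solutions is locally a limit of multi-phase solutions. In the integrable case the error is exponentially small in the number of phases, and for real hyperbolic equations the phases are real.}
\end{itemize}

\noindent The proof rests on two further results (Theorem 1 of Sect.~2 and Theorem 2 of Sect.~3):

\begin{itemize}
\item {\bf All non-linearisable integrable equations are given by the single formula (\ref{omega}), which depends on a non-zero binary octic with arbitrary multiplicities of roots.}
\item {\bf The general analytic solution of each of them is given by the Riemann-Hilbert problem (\ref{RH}).}
\end{itemize}

\noindent The first of these describes the degenerations of the master-equation, which were asked for in \cite{FHK}. The list of orbits is due to Smith \cite{Smith}, and the case of simple roots is the result of \cite{OS,CF}; what is new is the uniform formula. The second is classical for the dKP and dispersionless Toda hierarchies \cite{TT}; see also \cite{Kr94,DMT,MS}. The surface which underlies (\ref{RH}) is Hitchin's minitwistor space \cite{Hitchin}. We obtain it from the null foliation of a two-form, an idea used by Hurtubise \cite{Hurtubise} for integrable systems of Jacobians. The recovery of a Lagrangian submanifold from the periods of a moving curve is familiar from Seiberg-Witten theory, see \cite{KS}. The approximation in Sect.~4 is modelled on Chebyshev and Faber polynomials.

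Finally, we prove the conjecture stated in \cite[Sect.~4.2]{FHK}, without its genericity assumption (Theorem 5 of Sect.~5):

\begin{itemize}
\item {\bf A non-degenerate hypersurface of $\Lambda$ is determined by its symplectic element up to $Sp(6)$.}
\end{itemize}

Sect.~2 constructs the equations and Sect.~3 solves them. Sect.~4 contains the approximation theorem and its converse. Sect.~5 is independent of the rest, and Sect.~6 lists the questions which remain open.

\section{Explicit form of integrable equations: proof of Theorem 1}

We use the following facts from \cite[Sect.~2 and 4.3]{FHK}.

\medskip

\noindent{\bf (F1)} After a generic linear change of $x$ we may put $k_i=(1,\mu^i,\kappa^i)$. Along a reduction, the derivatives $\partial_jk_i$ and $\partial_jc_i$, $j\ne i$, are then rational functions of the $k$'s and $c$'s, with coefficients holomorphic in $U$. The compatibility of these equations for three distinct indices is a condition
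$$
Q(U;k_i,k_j,k_l)=0,
$$
polynomial of bounded degree in the three points of the conic. The equation is integrable if and only if $Q$ vanishes identically.

\medskip

\noindent{\bf (F2)} If $M$ is written as the graph of a function, the identity $Q\equiv0$ expresses its third derivatives through the first and second ones. Hence an integrable hypersurface is determined by its $2$-jet at any point.

\subsection{A symplectic space attached to an octic}

Let
$$
f(\lambda)=\prod_{k=1}^8(\lambda-e_k),\qquad |e_k|<\tfrac12,
$$
where the roots may coincide. Up to a factor, every non-zero binary octic takes this form after a M\"obius transformation, which can be chosen real if the octic is real. The root $y=\sqrt f\sim\lambda^4$ is single-valued for $|\lambda|>\frac12$.

Let $\OO$ be the space of functions holomorphic on the closed disc $\Delta=\{|\lambda|\le\frac34\}$, and let $\oint$ denote the integral over $\partial\Delta$ divided by $2\pi i$. Put
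$$
D\psi=f\psi'+\tfrac12f'\psi,\qquad\mbox{so that}\qquad d(y\psi)=D\psi\,\frac{d\lambda}{y}.
$$
We define
$$
H=\Big\{\varphi\in\OO:\ \oint\varphi\,\frac{d\lambda}{y}=0\Big\}\Big/D\OO,\qquad
\langle\varphi_1,\varphi_2\rangle=\oint S_1\,dS_2,
$$
where $S_i$ is a primitive of $\varphi_i\,d\lambda/y$ near $\partial\Delta$. We write $[\varphi]$, or $[\varphi\,d\lambda/y]$, for the class of $\varphi$ in $H$.

\begin{lemma}
The operator $D$ is injective, and each class in $H$ contains a unique polynomial of degree at most six. The space $H$ is six-dimensional and symplectic.
\end{lemma}

\pf

Let $S$ be a primitive of $\varphi\,d\lambda/y$. Split $S/y=\psi+\chi$, where $\psi\in\OO$ and $\chi=O(1/\lambda)$ is holomorphic outside $\Delta$. Then $\varphi-D\psi=D\chi$ is entire and $O(\lambda^6)$, so it is a polynomial of degree at most six. Conversely, suppose $D\psi$ is such a polynomial. Then $y\psi$ extends outside $\Delta$ and is $O(\lambda^3)$. Thus $\psi$ is entire and vanishes at infinity, that is, $\psi=0$. This proves the first sentence.

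The pairing is well defined because $\oint y\psi\cdot\varphi\,d\lambda/y=0$. Polynomials with zero residue have a basis with primitives $S_j=\lambda^j+\dots$ at infinity, $j=\pm1,\pm2,\pm3$. The integral $\oint S_i\,dS_j$ vanishes for $i+j<0$ and equals $j$ for $i+j=0$, so the pairing is non-degenerate. The lemma is proved.

\subsection{The hypersurface $M_f$}

Let $\zeta\in\OO$ be close to the identity. We view $z=\zeta(\lambda)$ as an embedding of $\Delta$ into the $z$-sphere, and put $f_\zeta(z)=\prod(z-\zeta(e_k))$. To a polynomial $q(z)$ of degree at most two we assign the form
\begin{equation}
\omega_q=\frac{q(z)\,dz}{\sqrt{f_\zeta(z)}}
=q(\zeta)\,\zeta'\,\prod_{k=1}^8\left(\frac{\lambda-e_k}{\zeta(\lambda)-\zeta(e_k)}\right)^{1/2}\frac{d\lambda}{y},
\qquad L_\zeta=\{[\omega_q]\}\subset H.
\label{omega}
\end{equation}
The coefficient of $d\lambda/y$ belongs to $\OO$. By Liouville's theorem, the $\omega_q$ are exactly those forms $\varphi\,d\lambda/y$, $\varphi\in\OO$, which extend holomorphically to the complement of $\zeta(\Delta)$ in the sphere. Hence $L_\zeta$ is isotropic, and does not change when $\zeta$ is composed with a M\"obius transformation. The plane $L_{\id}$ consists of the quadratic polynomials, so every $L_\zeta$ is Lagrangian. We denote by $\ev_p$ the covector $q\mapsto q(p)$ on $L_\zeta$, with the usual convention for $p=\infty$.

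A tangent vector to $\Lambda$ at $L$ is the quadratic form $\omega\mapsto\langle\delta\omega,\omega\rangle$ on $L$. In an affine chart this form is $\delta U$.

\begin{lemma}
The classes $[\omega_q]$ depend only on $\zeta$ modulo $f$. The variation of $L_\zeta$ is
\begin{equation}
\delta U(q)=\oint\frac{q(z)^2\,\delta\zeta}{f_\zeta(z)}\,dz.
\label{Rauch}
\end{equation}
The planes $L_\zeta$ fill a non-degenerate hypersurface $M_f\subset\Lambda$, whose characteristic covectors are the $\ev_p$.
\end{lemma}

\pf

Let $S$ be the primitive of $\omega_q$. Its variations at fixed $\lambda$ and at fixed $z$ are related by
\begin{equation}
\delta S|_\lambda=\delta S|_z+\delta\zeta\cdot\frac{q}{\sqrt{f_\zeta}}.
\label{dS}
\end{equation}
Suppose $q$ is fixed and $\delta\zeta$ is divisible by $f$. Then $\delta S|_z=0$ and the last term lies in $y\OO$, so $[\omega_q]$ does not vary. In general $\delta S|_z$ is holomorphic outside $\zeta(\Delta)$, and pairing (\ref{dS}) with $\omega_q$ gives (\ref{Rauch}).

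The residue pairing on $\OO/(f)$ is perfect. Therefore (\ref{Rauch}), regarded as a linear functional of the quartic $q^2$, is arbitrary. So the map $\zeta\mapsto L_\zeta$ on $\OO/(f)$ has constant rank five, and the tangent space of its image is spanned by the forms $\ev_p^2$. The lemma is proved.

\medskip

We record a special case of (\ref{Rauch}), obtained by taking the residue outside the contour:

\medskip

\noindent $(\ast)$ {\it If the vector field $\delta\zeta\,\partial_z$ is rational and has a single simple pole $p\notin\zeta(\Delta)$, then $\delta U$ is a non-zero multiple of $\ev_p^2$. For $\delta\zeta=1/(p-z)$ one has $\delta U=\ev_p^2/f_\zeta(p)$.}

\medskip

The {\it octic} of a hypersurface $F=0$ at a point is the restriction of
$$
T(k)=d^2F(kk^t,kk^t)
$$
to the characteristic conic.

\begin{theorem}
The hypersurface $M_f$ is integrable, and its octic at $L_{\id}$ is a non-zero multiple of $f$. The germ of an integrable hypersurface at a point is $Sp(6)$-equivalent to a linear equation if its octic vanishes, and to the germ of some $M_f$ at $L_{\id}$ otherwise. For real hyperbolic equations, $f$ and the equivalence can be chosen real, after replacing $u$ by $-u$ if necessary.
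\end{theorem}

\pf

{\it Integrability.} The Gibbons-Tsarev system
$$
\partial_jp^i=\frac{\partial_ja}{p^j-p^i},\qquad \partial_i\partial_ja=\frac{2\,\partial_ia\,\partial_ja}{(p^i-p^j)^2},\qquad i\ne j,
$$
is in involution, and implies the compatibility of the L\"owner equations $\partial_i\zeta=\partial_ia/(p^i-\zeta)$, see \cite{GT}. Take any initial $\zeta$, any distinct initial points $p^i\notin\zeta(\Delta)$, and $\partial_ia\neq0$. By $(\ast)$, the map $R\mapsto L_{\zeta(R)}$ is a reduction with $k_i=\ev_{p^i}$. So at each point of $M_f$ the polynomial $Q$ of (F1) vanishes on an open set of triples, and hence identically.

{\it The octic of $M_f$.} Fix $|p|>1$ and move $\zeta$ from the identity by the flow $\dot\zeta=1/(p-\zeta)$. Choose a Lagrangian complement $L^\infty$ of $L_{\id}$, and identify nearby planes with $L_{\id}$ by projecting along it. By $(\ast)$ we have $\dot U=\ell\ell^t$, where $\ell(\omega)=(\omega/dz)(p)$. Initially $\ell=\ev_p/y(p)$. We normalise $F$ so that $g(\ev_p,k)=k(q)$ for $q=(\lambda-p)^2$. Differentiating $F(U)=0$ twice gives
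$$
T(\ell)=-2g(\ell,\dot\ell)=-2\,\dot\ell(q)/y(p).
$$

Let $\omega=dS$ be the element of the moving plane which projects to $\omega_q$. The initial derivative of $[\omega]$ lies in $L^\infty$. It is orthogonal to $L_{\id}$ because $\ell(q)=0$, and so it vanishes. Thus $\dot S|_\lambda=y\psi+{\rm const}$ with $\psi\in\OO$, and (\ref{dS}) becomes
$$
y\psi+{\rm const}=\dot S|_z-\frac{\lambda-p}{y}.
$$
The right-hand side is holomorphic outside $\Delta$, infinity included, so $\psi=0$. Differentiating at $\lambda=p$ gives $\dot\ell(q)=1/y(p)$. Hence $T(\ell)=-2/f(p)$, and by homogeneity $T(\ev_p)=-2f(p)$.

{\it Classification.} Put the given point at $U=0$. The transformations $U\mapsto AUA^t$ induce all projective maps between conics, and rescale $T$ by any non-zero constant. So we can match the tangent space and the octic with those of a linear equation, or of some $M_f$. The two second fundamental forms then differ by a quadric containing the rational normal quartic $\{kk^t\}$. Such quadrics form a space of dimension $15-9=6$.

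For a symmetric matrix $B$, the symplectic transformation $U\mapsto U(1+BU)^{-1}$ changes the second fundamental form by a multiple of $dF(UBU)$. This quadric contains the quartic. On $U=kk^t+ll^t$, with $k$ and $l$ on the conic, it equals $2g(k,l)\,k^tBl$, so it vanishes only for $B=0$. Therefore all six-dimensional freedom is realised and the $2$-jets can be matched. It remains to apply (F2).

In the real hyperbolic case every step is real, except that real matrices $A$ rescale $T$ only by positive constants. The sign is changed by $u\mapsto-u$. Theorem 1 is proved.

\subsection{Examples}

If $f$ has simple roots, $H$ is the first cohomology of the curve $y^2=f$, and $L_\zeta$ is the space of holomorphic differentials of the deformed curve. Thus $M_f$ is the hyperelliptic divisor, as in \cite{CF}.

For a given equation the octic is found by inspection. For dKP one has $T\propto k_1^4$, and the line $k_1=0$ is tangent to the conic, so there is one root of multiplicity $8$. For the Boyer-Finley equation $T\propto k_3^4$, which gives the multiplicities $(4,4)$.

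At the point $L_\zeta$ the octic of $M_f$ is $f_\zeta$. So the roots move freely along $M_f$, while their multiplicities are preserved. Up to equivalence and analytic continuation, there is one non-linearisable integrable equation for each of the $22$ partitions of $8$, in agreement with \cite{Smith}.

\section{The general solution: proof of Theorem 2}

By Theorem 1, to solve a non-linearisable integrable equation it is enough to find the solutions $N\subset H$ of $M_f$ which pass through the origin with tangent plane $L_{\id}$.

Let $h(\lambda,\nu)$ be holomorphic near $\{|\lambda|=1\}\times\{0\}$. We look for four functions $\lambda,\eta,\xi,\nu$ on the circle $|z|=1$ such that
\begin{equation}
\xi=\lambda+h_\nu(\lambda,\nu),\qquad \eta=y(\lambda)\big(\nu+h_\lambda(\lambda,\nu)\big).
\label{RH}
\end{equation}
Here $\lambda$ and $\eta$ must extend holomorphically to $|z|<1$, while $\xi=z+O(1/z)$ and $\nu=O(1/z^2)$ must extend holomorphically to $|z|>1$. If $h=O(\nu^2)$, there is the trivial solution $\lambda=\xi=z$, $\eta=\nu=0$. Near it we can regard $\eta$ as a function of $\lambda$, that is, as an element of $\OO$.

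\begin{theorem}
{\bf (i)} Let $h=O(\nu^2)$. The solutions of (\ref{RH}) near the trivial one depend on three parameters $s$. The classes $[\eta]\in H$ form a solution $N_h$ of $M_f$, which passes through the origin with tangent plane $L_{\id}$. Any function $\tilde h$ uniformly close to $h$, with no condition at $\nu=0$, also gives a solution $N_{\tilde h}$. It depends holomorphically on $\tilde h$, and is parametrised by a fixed ball of values of $s$.

\noindent{\bf (ii)} Every germ of a solution of $M_f$ through the origin with tangent plane $L_{\id}$ equals $N_h$ for some $h=O(\nu^2)$.
\end{theorem}

Thus $x^i$ and $u_{x^i}$ are the contour integrals $\langle\eta,\varphi\rangle$, where $\varphi$ runs over a suitable symplectic basis of $H$.

\pf

{\bf (i)} We work in the Banach algebra of series $\sum c_jz^j$ with $\sum(1+|j|)|c_j|<\infty$. The equations (\ref{RH}) are holomorphic in the unknowns and in $h$, the latter taken with the supremum norm on a fixed neighbourhood. Their linearisation at the trivial solution is
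$$
\delta\xi-\delta\lambda-h_{\nu\nu}(z,0)\,\delta\nu,\qquad \delta\eta-y\,\delta\nu.
$$
The product $y\,\delta\nu$ is an arbitrary series in powers $z^j$ with $j\le2$. So this operator is onto, and its kernel is parametrised by the quadratic polynomial $\delta\eta$. The implicit function theorem gives a family of solutions, holomorphic in $s\in\C^3$ and in $\tilde h$.

The equations (\ref{RH}) imply
$$
\eta\,\frac{d\lambda}{y}=\nu\,d\xi+d(h-\nu h_\nu).
$$
In particular $\oint\eta\,d\lambda/y=0$, so the class $[\eta]$ is defined. We also get $d\eta\wedge d\lambda/y=d\nu\wedge d\xi$. For any variation $\delta$ of the parameters $s$, this gives
\begin{equation}
\delta\eta|_\lambda\,\frac{d\lambda}{y}=\delta\nu\,d\xi-\delta\xi\,d\nu.
\label{var}
\end{equation}
The right-hand side is holomorphic for $|z|>1$, infinity included. Hence $\delta[\eta]\in L_\zeta$, where $\zeta$ is the inverse of $\lambda(z)$. At the trivial solution the vectors $\delta[\eta]$ fill $L_{\id}$. So $s\mapsto[\eta]$ is an immersion whose tangent planes lie in $M_f$.

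\medskip

{\bf (ii)} We construct a two-form on $N\times\PP^1$, and obtain (\ref{RH}) by comparing two sets of Darboux coordinates for it.

{\it Step 1: the two-form.} By Lemma 2 we can write $T_xN=L_{\zeta_x}$, where $\zeta_x$ is a polynomial in $\lambda$, holomorphic in $x\in N$, and $\zeta_0=\id$. For small $x$ it is univalent on $|\lambda|\le2$. So $z=\zeta_x(\lambda)$ defines a function $\lambda(x,z)$ on the corresponding part of $N\times\PP^1$.

Each vector $v\in T_xN$ is the class of a unique form $\omega_v=\varphi(v)\,d\lambda/y$ of the type (\ref{omega}). Here $\varphi$ is a one-form on $N$ depending on $\lambda$. Its class in $H$ is the differential of the inclusion $N\to H$, and is therefore closed. By Lemma 1 we have $d_x\varphi=D\psi$ for a unique two-form $\psi$ on $N$, holomorphic in $\lambda$, and $d_x\psi=0$. Thus
$$
\Omega=\varphi\wedge\frac{d\lambda}{y}-y\psi
$$
is closed.

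Outside $\zeta_x(\Delta)$, consider the one-form $S(v)=\int_\infty^z\omega_v$. On the overlap, $\Omega+dS$ is closed and is annihilated by $\partial_z$, so it is the pull-back of a two-form on $N$. Hence $\Omega$ extends holomorphically to the exterior region, $z=\infty$ included. In the interior region, $\Omega\wedge\Omega=-2\varphi\wedge d\lambda\wedge\psi$ is holomorphic even at the zeros of $f$. So $\Omega\wedge\Omega$ is a holomorphic four-form on $N\times\PP^1$. Since $\PP^1$ has no holomorphic one-forms,
$$
\Omega\wedge\Omega=0.
$$

The kernel of $\Omega$, or of $y\Omega=\varphi\wedge d\lambda-f\psi$ in the interior region, is therefore a non-singular two-dimensional foliation $\FF$. Its tangent plane at $(x,z)$ projects isomorphically onto $\ker\ev_z\subset T_xN$. If $X=v+c\,\partial_\lambda$ is tangent to $\FF$, then $c\,\varphi=-f\,\iota_v\psi$. Since $\varphi$ vanishes nowhere,
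\begin{equation}
X(\lambda)\equiv0 \mod f(\lambda).
\label{modf}
\end{equation}

{\it Step 2: Darboux coordinates.} Use the projection to $L_{\id}$ as a chart on $N$. Let $K\subset\PP^1$ be compact, and let $v(z)\in L_{\id}$ be holomorphic near $K$ with $\ev_z(v(z))\ne0$. The surface $x=t\,v(z)$ is transversal to $\FF$ along $\{0\}\times K$. So any holomorphic function on it extends uniquely to a first integral of $\FF$ near $\{0\}\times K$.

First take $K=\{|z|\ge\frac34\}$, and let $v$ be the constant vector given by the polynomial $q=z^2$. On the transversal surface, $\Omega=dt\wedge\omega_{\partial_t}$. Put $\xi=z$ and $\nu\,dz=\int_0^t\omega_{\partial_t}\,dt$ there, and extend these functions as first integrals. We obtain
$$
\Omega=d\nu\wedge d\xi.
$$
Here $\xi$ takes values in $\PP^1$ and $\tau=\xi^2\nu$ is holomorphic. The pair $(\xi,\tau)$ gives coordinates on the space of leaves.

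Next take $K=\{|z|\le\frac54\}$. Call a first integral $\hat\lambda$ near $\{0\}\times K$ {\it admissible} if $\hat\lambda=z$ at $x=0$ and $\hat\lambda\equiv\lambda$ modulo $f(\lambda)$. By (\ref{modf}), the ideal $(f(\lambda))$ is invariant along the leaves and contains the leafwise derivatives of $\hat\lambda-\lambda$. So it suffices to check the congruence on one transversal surface. In particular, admissible integrals exist: take $q=1$, and put $\hat\lambda=\lambda$ on the corresponding surface.

For any admissible $\hat\lambda$, the ratio $y(\hat\lambda)/y(\lambda)$ is a holomorphic unit. So on this surface $y(\hat\lambda)\Omega=\phi\,dt\wedge d\hat\lambda$ with $\phi$ holomorphic. Put $\eta=\int_0^t\phi\,dt$, integrating at fixed $\hat\lambda$, and extend $\eta$ as a first integral. Then
$$
\Omega=d\eta\wedge\frac{d\hat\lambda}{y(\hat\lambda)}.
$$

{\it Step 3: the gluing.} Near the unit circle we have $\hat\lambda=G(\xi,\nu)$ for a holomorphic function $G$ with $G(\xi,0)=\xi$. Define $h$ by
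\begin{equation}
\hat\lambda=G(\xi,\nu)\ \Longleftrightarrow\ \xi=\hat\lambda+h_\nu(\hat\lambda,\nu),\qquad h(\hat\lambda,0)=0.
\label{Gh}
\end{equation}
Then $h=O(\nu^2)$ and $d(\nu+h_\lambda)\wedge d\hat\lambda=d\nu\wedge d\xi=\Omega$. So $\eta/y(\hat\lambda)-\nu-h_\lambda$ is a function of $\hat\lambda$ alone. It vanishes at $x=0$, and hence identically.

Restrict $\hat\lambda,\eta,\xi,\nu$ to the sphere $\{x\}\times\PP^1$, and make a M\"obius change of $z$ so that $\xi=z+O(1/z)$. This gives a solution of (\ref{RH}) near the trivial one. Its variation along $v\in T_xN$ satisfies $\delta\eta|_{\hat\lambda}\,d\hat\lambda/y(\hat\lambda)=\omega_v$. The inverse of $\hat\lambda$ is congruent to $\zeta_x$ modulo $f$, so by Lemma 2 the class of this form is $v$. Therefore $[\eta]=x$ and $N=N_h$. Theorem 2 is proved.

\section{Completeness of hydrodynamic reductions}

\subsection{Approximation by multi-phase solutions}

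\begin{theorem}
Let $u$ be a holomorphic solution of an integrable equation (\ref{main}) near the origin. There are a ball $\mathcal B\subset\C^3$ centred at the origin and constants $C>0$, $c<1$ with the following property. For every sufficiently large $n$ there is a solution $u_n$ on $\mathcal B$ which is $n$-phase near every point of $\mathcal B$ and satisfies
$$
\sup_{\mathcal B}|u_n-u|\le Cc^n.
$$
If the equation is real hyperbolic and $u$ is real, then $u_n$, its Riemann invariants $R^i$ and its characteristic covectors $k_i$ can be chosen real at all real points of $\mathcal B$.
\end{theorem}

The idea is to change $h$ slightly, so that a fixed function of $\lambda$ becomes a rational function of $z$. Its critical values will be the Riemann invariants.

\pf

The linear case is the Example of Sect.~1. By Theorem 1 we may therefore assume that the equation is $M_f$. We keep the notation of the proof of Theorem 2(ii). In the real case all choices below are made invariant under complex conjugation. The solutions of (\ref{RH}) with real $s$ are then real, by uniqueness.

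{\it Step 1: a special admissible integral.} Consider the map
$$
J(w)=\frac{4w}{1+w^2}=J(1/w).
$$
It has branch values $\pm2$, and maps the unit disc conformally onto the complement of the real segment $I=\{z\in\mathbb R:|z|\ge2\}\cup\{\infty\}$. We write $J^{-1}$ for the inverse with values in the disc. Let
$$
E=\{w:|J(w)|\ge\tfrac34\},\qquad K=E\cup\{|w|\le1\}.
$$
The set $E$ is a compact annulus, invariant under $w\mapsto1/w$.

Compose $\zeta_x$ with a M\"obius transformation, depending on $x$, so that $\xi=\pm2$ at $z=\pm2$. Now substitute $z=J(w)$. Thanks to this normalisation, the equation $J(W)=\xi$ defines a holomorphic function $W(x,w)$ near $\{0\}\times E$, equal to $w$ at $x=0$. So $\FF$ lifts to a non-singular foliation near $\{0\}\times K$, with first integrals $W$ and $\tau$ over $E$.

At $x=0$, the leaves project onto the kernel of the covector
$$
\big((1+w^2)^2,\ 4w(1+w^2),\ 16w^2\big).
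$$
Its components have no common zero, so it takes the value $1$ on some real polynomial vector $v(w)$. The surface $x=t\,v(w)$ is then a transversal along the whole of $K$.

On this surface, the equation $f(\lambda)=0$ has eight roots $w$ in the unit disc for each small $t$. Let $Z-w$ be the remainder of $J^{-1}(\lambda)-w$ on Weierstrass division by the monic polynomial with these roots. It is a polynomial in $w$ which vanishes at $t=0$. Extend $Z$ as a first integral near $\{0\}\times K$. Then $\hat\lambda=J(Z)$ is admissible.

Over $E$, the integral $Z$ is a holomorphic function $Z(W,\tau)$, defined for $W\in E$ and $|\tau|<\varepsilon$, with $Z(W,0)=W$. So the given solution is $N_h$, where $h$ corresponds by (\ref{Gh}) to
$$
G(\xi,\nu)=J\big(Z(W,\tau)\big),\qquad W=J^{-1}(\xi),\quad\tau=\xi^2\nu.
$$

{\it Step 2: the approximating solutions.} For $m=n+1$ put
\begin{equation}
P_m=Z(W,\tau)^{-m}+Z(1/W,\tau)^{-m}.
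\label{Pm}
\end{equation}
This expression is invariant under $W\mapsto1/W$. It is therefore a holomorphic function of $\xi=J(W)$ and $\tau$ on the whole region $|\xi|>\frac34$, $|\tau|<\varepsilon$, including $\xi=\infty$.

On the annulus $\frac78<|\xi|<\frac98$, with $W=J^{-1}(\xi)$, we have $|W|<\frac13$. After decreasing $\varepsilon$, we get $|Z(W,\tau)|<\frac12$ and $|Z(1/W,\tau)|>2$ there. So on this annulus there is a branch
$$
P_m^{-1/m}=Z(W,\tau)\big(1+O(4^{-m})\big).
$$
Put $G_m=J(P_m^{-1/m})$, and define $h_m$ from $G_m$ by (\ref{Gh}). Then $h_m-h=O(4^{-m})$ on a fixed neighbourhood of $\{|\lambda|=1\}\times\{0\}$.

By Theorem 2(i), the solutions $N_{h_m}$ are parametrised by a fixed ball and differ from $N_h$ by $O(4^{-m})$. In the original coordinates they are graphs of differentials $du_n$ over a fixed ball $\mathcal B$. Normalising $u_n(0)=u(0)$, we obtain the required estimate. It remains to show that $N_{h_m}$ is $n$-phase.

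{\it Step 3: a rational function and its critical points.} Fix $s$, and consider the corresponding solution of (\ref{RH}) for $h_m$. On the unit circle $\lambda=G_m(\xi,\nu)$, that is,
$$
\big(J^{-1}(\lambda(z))\big)^{-m}=P_m(\xi(z),\tau(z)).
$$
The right-hand side is holomorphic for $|z|>1$, infinity included. The left-hand side is meromorphic for $|z|<1$, with a single pole, of order $m$. Together they define a rational function $P(z)$ of degree $m$ with one pole. Apart from this pole it has $m-1$ critical points, counted with multiplicity. We claim that they are distinct.

Near $I$ we can regard $\tau$ as a holomorphic function of $\xi$, of size $O(|s|+4^{-m})$. So $A(W)=Z(W,\tau(J(W)))$ is uniformly close to $W$ on a fixed annulus around $|W|=1$. Write
$$
A(W)=re^{i\theta},\qquad A(1/W)=re^{-i\theta},
$$
with $r$ close to $1$. Then $\theta$ is a complex coordinate on this annulus, defined modulo $2\pi$, and it changes sign under $W\mapsto1/W$. By (\ref{Pm}),
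$$
P=2r^{-m}\cos m\theta,\qquad\mbox{so}\qquad \frac{dP}{d\theta}=0\ \mbox{ if }\ \tan m\theta=-\frac{r_\theta}{r}.
$$

Choose the ball of parameters $s$ small, independently of $m$, so that $|r_\theta/r|<\frac12$ for all large $m$. On the circles $|\theta-j\pi/m|=1/m$ we have $|\tan m\theta|>\frac12$. By Rouch\'e's theorem there is exactly one root inside each of them. For $j=1,\dots,m-1$ these discs are disjoint from one another and from their images under $\theta\mapsto-\theta$. So they give $n=m-1$ distinct critical points $p_1,\dots,p_n$ of $P$, all with $|z|>1$. This proves the claim.

In the real case $A(1/W)=\overline{A(W)}$ for $|W|=1$, so $r$ and $\theta$ are real there. By uniqueness the roots are real. Hence the $p_i$ and the values $P(p_i)$ are real.

{\it Step 4: the Riemann invariants.} Put $R^i=P(p_i)$. After a M\"obius change $z\mapsto\sigma$, the function $P$ becomes a monic polynomial in $\sigma$ with vanishing second coefficient. As its critical points $\sigma_i$ are simple, the $R^i$ are local coordinates on the space of such polynomials, and
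$$
\partial_iP=\frac{P'(\sigma)}{P''(\sigma_i)(\sigma-\sigma_i)}.
$$
The embedding $\zeta$ is a branch of the solution of $P(\zeta)=(J^{-1}(\lambda))^{-m}$. So, up to M\"obius transformations, it locally depends only on $R$. The tangent plane of $N_{h_m}$ is thus $L_{\zeta(R)}$. At fixed $\lambda$,
$$
\partial_i\sigma=-\frac{\partial_iP}{P'}=-\frac{1}{P''(\sigma_i)(\sigma-\sigma_i)}.
$$
This vector field has a single simple pole. By $(\ast)$ we get $\partial_iU=c_i\,\ev_{p_i}^2$ with $c_i\ne0$. So $U(R)$ is a reduction, with $k_i=\ev_{p_i}$.

Finally, for $|z|>1$ the function $P$ is the restriction of $P_m$ to the curve $(\xi(z),\tau(z))$. The form $d\nu\wedge d\xi=d(1/\xi)\wedge d\tau$ is non-degenerate. At $p_i$ the differential $dP_m$ annihilates the tangent vector of the curve, so it is a multiple of the contraction of $d\nu\wedge d\xi$ with that vector. For a variation $\delta$ of $s$, it follows that $\delta R^i$ is a fixed multiple of the value of the form (\ref{var}) at $p_i$. In other words, $dR^i$ is a multiple of $\ev_{p_i}=k_i$. Theorem 3 is proved.

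\medskip

{\bf Remark.} The reductions used here are parametrised by polynomials, as are the dispersionless Gelfand-Dickey reductions of dKP. The same family serves all non-linearisable integrable equations. The equation enters only through the map (\ref{omega}).

\subsection{Non-integrable equations}

\begin{theorem}
Suppose that a connected non-degenerate hypersurface $M$ is not integrable. Near a general point of $M$ there are an integer $r$ and a proper analytic subset of the space of $r$-jets of solutions which contains the jets of all multi-phase solutions, whatever the number of phases. In particular, a general solution is not a locally uniform limit of multi-phase solutions.
\end{theorem}

\pf

Near a general point of $M$, the polynomial $Q(U;\cdot,\cdot,\cdot)$ of (F1) is non-zero for every $U$. This property does not depend on the choice of linear coordinates $x$. Let $d$ bound the degree of $Q$ in each argument. A non-zero polynomial of this kind cannot vanish on all triples of distinct elements of a set of $d+3$ points. So every reduction has at most $n_0=d+2$ components.

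Consider an $n$-phase solution with $n\le n_0$, and make a linear change of $x$ so that (F1) applies. The equations of (F1) and the equations for $dR^i$ express the $r$-jet of the solution at a point through $U$ and the $r$-jets of $3n$ functions of one variable. These functions are the position of $k_i$ on the conic and the coefficient $c_i$, both taken along the $R^i$-axis, and the restriction of $R^i$ to the $x^1$-axis.

The expression is meromorphic in $U$, and rational in the remaining data and in the linear change of $x$. Compactify these data and the fibres of the jet space to projective spaces, and apply Remmert's proper mapping theorem to the closure of the graph. We find that the jets of all multi-phase solutions lie in an analytic set of dimension $O(r)$. By the Cauchy-Kovalevskaya theorem, the $r$-jets of all solutions form a manifold whose dimension grows like $r^2$. For large $r$ the subset is therefore proper. It is closed, and jets of holomorphic functions converge under locally uniform limits. Theorem 4 is proved.

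\section{Rigidity of hypersurfaces of the Lagrangian Grassmannian}

In this section $M$ need not be integrable. Each tangent space of $M$ contains the cone of rank one matrices $kk^t$, $g(k,k)=0$. The symplectic element of \cite[Sect.~4.2]{FHK} is the square of the cubic form $\det dU|_M$ divided by the cube of an associated quadratic form. It determines the cone, which is the singular locus of the cubic. So the conjecture of \cite{FHK} follows from the next theorem. The integrable case is treated in \cite{Smith}.

\begin{theorem}
A local biholomorphism between non-degenerate hypersurfaces of $\Lambda$ which preserves the cones of rank one tangent vectors is the restriction of an element of $Sp(6)$.
\end{theorem}

\pf

Write the map as $U\mapsto\tilde U$, with $0\mapsto0$. At each point its differential induces an isomorphism of characteristic conics. Hence $d\tilde U=A\,dU\,A^t$ on $M$ for a matrix function $A$. Put $\vartheta=A^{-1}dA$. Exterior differentiation gives
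$$
\vartheta\wedge dU-dU\wedge\vartheta^t=0.
$$
Evaluate this on $kk^t$ and $ll^t$, where $k$ and $l$ are distinct points of the conic. It says that the symmetric product of $\vartheta(kk^t)\,l$ with $l$ equals that of $\vartheta(ll^t)\,k$ with $k$. By unique factorisation,
$$
\vartheta(kk^t)\,l=b(k,l)\,k,\qquad b(k,l)=b(l,k).
$$
The function $b$ is linear in $l$, and so by symmetry it is bilinear: $b=k^tBl$ with $B$ a symmetric matrix. The matrices $kk^t$ span $TM$, so $\vartheta=dU\,B$.

Now the identity $d\vartheta+\vartheta\wedge\vartheta=0$ reads $dU\wedge\rho=0$, where $\rho=dB-B\,dU\,B$. That is, $kk^t\rho(ll^t)=ll^t\rho(kk^t)$. The two sides have images in different lines, so both vanish, and $\rho=0$. We have obtained the closed system
$$
d\tilde U=A\,dU\,A^t,\qquad dA=A\,dU\,B,\qquad dB=B\,dU\,B.
$$
Its unique solution with initial values $0,A_0,B_0$ has $\tilde U=A_0\,U(1-B_0U)^{-1}A_0^t$, which is a symplectic transformation. Theorem 5 is proved.

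\section{Concluding remarks}

Several questions are not answered by our arguments.

\noindent --- Theorems 2 and 3 are local and concern analytic solutions. We do not know whether every $C^\infty$ solution of a real hyperbolic integrable equation is a limit of multi-phase solutions on a fixed domain. The first integrals of Sect.~3 are obtained by integrating along complex leaves, and this step would need a replacement.

\noindent --- The operator $D$ has natural analogues $f\,d/d\lambda+\tilde f$, with polynomials $f$ and $\tilde f$ of other degrees, which correspond to the hypergeometric systems of \cite{OS}. We expect the method of Sect.~4 to apply to these systems too. It would be interesting to deduce completeness directly from the Gibbons-Tsarev equations of an arbitrary integrable quasilinear system, and to treat the heavenly equations in four dimensions.

\noindent --- Theorem 5 is the uniqueness part of the embedding problem for $GL(2)$-structures posed in \cite{FHK}. We have not addressed the existence part.

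\end{document}
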